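\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Multi-solitons for nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct multi-solitons for nonlinear Dirac equations in every dimension, from arbitrary exponentially localized solitary waves with arbitrary distinct velocities. No spectral hypothesis is made. The solutions which converge exponentially to a given sum of solitary waves form a manifold, whose dimension is the total number of unstable eigenvalues of these waves. The construction also applies to the Dirac--Klein--Gordon system. The main tool is an estimate for Dirac equations with several moving non-self-adjoint potentials.
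\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the nonlinear Dirac equation
\begin{equation}\label{eq:nld}
i\partial_t\psi=-i\alpha\cdot\nabla\psi+m\beta\psi-f(\psi^*\beta\psi)\beta\psi,\qquad (t,x)\in\bR^{1+d},\quad d\ge1.
\end{equation}
Here $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices with square $I$, the mass $m$ is positive, $f\in C^\infty(\bR;\bR)$ and $f(0)=0$. We show that any finite sum of solitary waves with distinct velocities is the asymptotic profile of a true solution. We then find all the solutions which approach this sum exponentially.

\subsection{Motivation}

For $f(s)=s$, equation \eqref{eq:nld} is the model of Soler \cite{So} when $d=3$ and the massive Gross--Neveu model when $d=1$. It has exponentially localized standing waves $e^{-i\omega t}\phi(x)$, including excited ones. See Cazenave--V\'azquez \cite{CV}, Balabane--Cazenave--Douady--Merle \cite{BCDM} and the book of Boussa\"id--Comech \cite{BC}.

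These waves are set in motion by Lorentz boosts. For $|v|<1$, let $\gamma=(1-|v|^2)^{-1/2}$, let $\Lambda_v$ be the dilation by $\gamma$ in the direction of $v$, and let
\[
S_v=\sqrt{\tfrac{\gamma+1}{2}}\Big(I+\tfrac{\gamma}{\gamma+1}\,\alpha\cdot v\Big).
\]
If $\psi$ solves \eqref{eq:nld}, so does $S_v\psi(\gamma(t-v\cdot x),\Lambda_v(x-vt))$. Using also translations and changes of phase, we obtain solutions
\begin{equation}\label{eq:boost}
R_j(t,x)=e^{-i\omega_jt/\gamma_j}\Phi_j(x-v_jt),\qquad
\Phi_j(x_j+y)=e^{i\theta_j+i\omega_j\gamma_jv_j\cdot y}S_{v_j}\phi_j(\Lambda_{v_j}y).
\end{equation}
The multi-soliton problem asks for the solutions such that
\begin{equation}\label{eq:multi}
\psi(t)-R(t)\to0\quad\text{as }t\to\infty,\qquad R:=\sum_{j=1}^NR_j.
\end{equation}

This problem has been studied for many dispersive equations. Existence was proved by Merle \cite{Me} and Martel--Merle \cite{MM} for Schr\"odinger equations, by Martel \cite{Ma} for generalized KdV equations, and by C\^ote--Martel--Merle \cite{CMM} for their unstable solitons. Klein--Gordon equations were treated by C\^ote--Mu\~noz \cite{CMu}, Bellazzini--Ghimenti--Le Coz \cite{BGL} and C\^ote--Martel \cite{CMa}, and water waves by Ming--Rousset--Tzvetkov \cite{MRT}. For uniqueness and classification, see Combet \cite{Co}, C\^ote--Friederich \cite{CF}, Friederich \cite{Fr}, Chen--Jendrej \cite{CJ3} and, recently, Martel--Merle \cite{MM2}.

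These constructions rely on an energy which is coercive up to finitely many directions. C\^ote--Le Coz \cite{CL} and Le Coz--Li--Tsai \cite{LLT} avoid coercivity by taking large relative velocities. For \eqref{eq:nld}, the Hessian of the energy has essential spectrum on both half-lines, and all speeds are less than one.

Interactions of Dirac solitary waves have been computed numerically since Alvarez--Carreras \cite{AC}, and the massive Thirring model can be solved by inverse scattering \cite{KM}. To our knowledge, however, no solution satisfying \eqref{eq:multi} with $N\ge2$ has been constructed for a non-integrable Dirac equation, even in one dimension.

\smallskip
\noindent\textbf{Assumption on solitary waves.} Each $e^{-i\omega_jt}\phi_j$ solves \eqref{eq:nld}, and $\phi_j$ is smooth and decays exponentially, together with all its derivatives, at a fixed rate.

\smallskip
\noindent\textbf{Assumption on trajectories.} We have $N\ge2$, $|v_j|<1$, and $v_j\ne v_l$ for $j\ne l$. The positions $x_j$ and the phases $\theta_j$ are arbitrary.

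\subsection{Basic setting and main results}

\subsubsection{Systems of Dirac type}

It is convenient to work with real systems
\begin{equation}\label{eq:sys}
\partial_tu+A\cdot\nabla u+Mu=G(u),\qquad u(t,x)\in\bR^n.
\end{equation}
The matrices $A_k$ are symmetric, with $A_kA_l+A_lA_k=2\delta_{kl}$, and $M$ is skew-symmetric. The function $G$ is smooth, with $G(0)=0$ and $G'(0)=0$. If spinors are viewed as real vectors and $J$ denotes multiplication by $i$, then \eqref{eq:nld} has this form with
\[
A=\alpha,\qquad M=mJ\beta,\qquad G(\psi)=f(\psi^*\beta\psi)J\beta\psi.
\]

A \emph{travelling wave} of \eqref{eq:sys} is a solution $R_j(t,x)=e^{t\Omega_j}\Phi_j(x-v_jt)$ with the following properties:
\begin{itemize}
\item $|v_j|<1$, and $\Phi_j$ and all its derivatives are $O(e^{-c_0|y|})$ for some $c_0>0$;
\item $\Omega_j$ is a skew-symmetric matrix commuting with all $A_k$ and with $M$, and $G(e^{t\Omega_j}u)=e^{t\Omega_j}G(u)$.
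\end{itemize}
The waves \eqref{eq:boost} are of this kind, with $\Omega_j=-\omega_jJ/\gamma_j$.

In the Galilean frame $y=x-v_jt$, after removal of $e^{t\Omega_j}$, the linearization at $R_j$ is generated by
\begin{equation}\label{eq:Lj}
\cL_j=-(A-v_j)\cdot\nabla-M-\Omega_j+G'(\Phi_j).
\end{equation}
Its spectrum always refers to the complexification, acting on $L^2(\bR^d;\bC^n)$ with domain $H^1$. For a standing wave of \eqref{eq:nld} at rest, \eqref{eq:Lj} is the usual linearized operator
\[
\cL^{\phi}=-\alpha\cdot\nabla-mJ\beta+\omega J+G'(\phi).
\]

We will see that for each $\mu>0$ the spectrum of $\cL_j$ in $\{\Re\lambda\le-\mu\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. We call $\mu$ \emph{admissible} if no $\cL_j$ has an eigenvalue with real part $-\mu$. This excludes at most countably many values. Let $\mathfrak n(\mu)$ be the total algebraic multiplicity of the eigenvalues of $\cL_1,\dots,\cL_N$ in $\{\Re\lambda<-\mu\}$, and set
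\[
\mu_0=\tfrac{c_0}{2}\min_{j\ne l}|v_j-v_l|.
\]

\subsubsection{Functional spaces}

For an integer $\sigma\ge0$, let $X^\sigma_{\mu,T}$ be the space of $\eta\in C([T,\infty);H^\sigma)$ with finite norm
\[
\|\eta\|_{X^\sigma_{\mu,T}}=\sup_{t\ge T}e^{\mu(t-T)}\|\eta(t)\|_{H^\sigma}.
\]

\begin{defn}
A \emph{multi-soliton with rate} $\mu>0$ is a bounded distributional solution $u\in C([T,\infty);L^2)$, for some $T$, such that
\[
\|u(t)-R(t)\|_{L^2}=O(e^{-\mu t}),\qquad \|u(t)-R(t)\|_{L^\infty}\to0\qquad\text{as }t\to\infty.
\]
\end{defn}

\subsubsection{Main results}

\begin{thm}\label{thm:dirac}
Let $R_1,\dots,R_N$ be given by \eqref{eq:boost}, under the two assumptions above. Each $\cL^{\phi_j}$ has finitely many eigenvalues with positive real part. Let $\mathfrak n<\infty$ be the sum of their algebraic multiplicities over all $j$. There is $\mu>0$ such that the following hold for every integer $\sigma>d/2$.
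\begin{enumerate}
\item For all large $T$ there is a family of solutions $\psi_z\in C([T,\infty);H^\sigma)$ of \eqref{eq:nld}, indexed by an open ball of $\bR^{\mathfrak n}$, such that $z\mapsto\psi_z(T)$ is a smooth embedding and
\[
\|\psi_z(t)-R(t)\|_{H^s}=O(e^{-\mu t})\qquad\text{for every }s\ge0.
\]
\item Every multi-soliton with any positive rate coincides on $[T,\infty)$ with one of the $\psi_z$, once $T$ is large enough.
\end{enumerate}
In particular, multi-solitons always exist. There is exactly one exponentially convergent multi-soliton if all the $\phi_j$ are spectrally stable, that is, if $\mathfrak n=0$. Otherwise there are infinitely many.
\end{thm}

We deduce this from a theorem for general systems.

\begin{thm}\label{thm:general}
Let $R_1,\dots,R_N$ be travelling waves of \eqref{eq:sys} with distinct velocities. Let $\mu\in(0,\mu_0]$ be admissible and let $\sigma>d/2$ be an integer.
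\begin{enumerate}
\item For all large $T$ there is a family of solutions $u_z\in C([T,\infty);H^\sigma)$, indexed by an open ball of $\bR^{\mathfrak n(\mu)}$, such that $z\mapsto u_z(T)$ is a smooth embedding and $\|u_z(t)-R(t)\|_{H^s}=O(e^{-\mu t})$ for every $s\ge0$.
\item Let $0<\mu'\le\mu$, and suppose that no $\cL_j$ has an eigenvalue with real part in $[-\mu,-\mu']$. Then every multi-soliton with rate $\mu'$ coincides on $[T,\infty)$ with one of the $u_z$, once $T$ is large enough.
\end{enumerate}
\end{thm}

Theorem \ref{thm:general} also covers the Dirac--Klein--Gordon system
\begin{equation}\label{eq:dkg}
i\partial_t\psi=-i\alpha\cdot\nabla\psi+(m-\Theta)\beta\psi,\qquad
(\partial_t^2-\Delta+m_0^2)\Theta=\psi^*\beta\psi,\qquad m_0>0.
\end{equation}
For its standing waves, see Esteban--Georgiev--S\'er\'e \cite{EGS}.

\begin{cor}\label{cor:dkg}
Consider finitely many smooth standing waves of \eqref{eq:dkg}, decaying exponentially with all derivatives, and boost them to distinct velocities. There is a solution for which $(\psi,\Theta,\partial_t\Theta)$ converges exponentially, in every $H^s$, to the corresponding sum.
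\end{cor}

\begin{rem}
Nothing is assumed about kernels, internal modes, embedded eigenvalues or threshold resonances. Both cases of Theorem \ref{thm:dirac} are relevant: see \cite{BC} for spectrally stable waves and Comech--Guan--Gustafson \cite{CGG} for unstable ones. We do not classify solutions which satisfy \eqref{eq:multi} at a subexponential rate, and we make no claim about stability.
\end{rem}

\subsection{Main ideas}

Our approach comes from the work of Chen--Jendrej \cite{CJ2} on linear Klein--Gordon equations with moving potentials. We take three ideas from that paper.
\begin{itemize}
\item A moving potential is frozen by a Galilean change of variables, and one studies the resolvent of the resulting matrix operator. Unlike a Lorentz transformation, this leaves all the potentials with the same time variable.
\item Space is divided into channels of width proportional to $t$, as for the charge transfer models of Rodnianski--Schlag--Soffer \cite{RSS}. Each channel is compared with a problem containing at most one potential.
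\item A wave moving at the speed of light interacts strongly with a slower potential only during a bounded time.
\end{itemize}

Two features of the Klein--Gordon equation used in \cite{CJ2} are absent here. There the potential gains one derivative, and the exponential dichotomy is supplied by energy functionals \cite{CJ1}. For the Dirac equation the potential gains nothing. Since it is not skew-symmetric, it can amplify waves of arbitrarily high frequency by a fixed factor. The high-frequency resolvent estimate is therefore not a Neumann series argument.

We prove it by making the third idea quantitative. At high frequency, the part of a solution with frequencies in a narrow cone crosses the potential in a fixed direction, with relative speed at least $(1-|v|)/2$. A bounded weight which increases in that direction absorbs the total amplification. Such weights are classical for local smoothing, see Doi \cite{Do}. Decompositions into cones were used for self-adjoint Dirac operators by Erdo\u{g}an--Goldberg--Green \cite{EGG}.

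The Gearhart--Pr\"uss theorem then gives a dichotomy for one potential at every admissible rate. It was applied to linearized Schr\"odinger equations in a similar way by Gesztesy--Jones--Latushkin--Stanislavova \cite{GJLS}. The channel cut-offs produce errors of size $1/t$, which exponential weights can tolerate. Multi-solitons are finally obtained by contraction, as in \cite{LLT}. The spectrum on the imaginary axis never has to be understood.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects elementary tools. The high-frequency resolvent estimate is proved in Section \ref{sec:res}. Sections \ref{sec:one} and \ref{sec:many} treat the linear equation with one and with several potentials. In Section \ref{sec:nonlinear} we construct and classify multi-solitons, and we count the parameters for \eqref{eq:nld}.

\subsection{Notations}

The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ stand for the norm and the scalar product of $L^2$. We write $\la y\ra=(1+|y|^2)^{1/2}$ and $D=-i\nabla$. For $k\ne0$, the matrices $\Pi_\pm(k)=\frac12(I\pm A\cdot k/|k|)$ are the orthogonal projections onto the eigenspaces of $A\cdot k$. Implicit constants may depend on the equation, on the waves, and on $\mu$ and $\sigma$. They do not depend on $T$ or on the parameter $h$ below.

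\section{Preliminaries}\label{sec:prelim}

We use the following form of the Gearhart--Pr\"uss theorem \cite{Pr}.

\begin{thm}\label{thm:GP}
Let $\mathcal A$ generate a strongly continuous semigroup on a Hilbert space. If $(\mathcal A-\lambda)^{-1}$ exists and is uniformly bounded for $\Re\lambda\ge0$, then $\|e^{t\mathcal A}\|\le Ce^{-\epsilon t}$ for some $C,\epsilon>0$ and all $t\ge0$.
\end{thm}

\begin{lem}\label{lem:comm}
Let $a$ be a matrix-valued Schwartz function and let $0<h\le1$.
\begin{enumerate}
\item If $\varrho>0$ satisfies $|\nabla\varrho|\lesssim\varrho$ and $\varrho(y)\lesssim\la y-y'\ra\varrho(y')$, then $\varrho\,a(hD)\varrho^{-1}-a(hD)$ has norm $O(h)$ on $L^2$.
\item If $a$ is scalar and $|\nabla V|\lesssim\la y\ra^{-2}$, then $\la y\ra[a(hD),V]\la y\ra$ has norm $O(h)$ on $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By the mean value theorem, both kernels are bounded by a multiple of
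\[
|y-y'|\,\la y-y'\ra^2\,h^{-d}\,|\check a((y-y')/h)|.
\]
Young's inequality gives the result.
\end{proof}

\begin{lem}\label{lem:inter}
For $H=G$ or $H=G'$, every $\sigma$ and $t\ge0$,
\[
\Big\|H(R(t))-\sum_jH(R_j(t))\Big\|_{H^\sigma}\lesssim e^{-\mu_0t}.
\]
\end{lem}

\begin{proof}
Since $H(0)=0$,
\[
H(z+z')-H(z)-H(z')=\int_0^1\!\!\int_0^1H''(sz+s'z')(z,z')\,ds\,ds'.
\]
By iteration, every derivative of $H(R)-\sum_j H(R_j)$ is bounded by a multiple of
\[
\sum_{j\ne l}e^{-c_0|x-v_jt|-c_0|x-v_lt|}\lesssim e^{-\mu_0t}\sum_je^{-c_0|x-v_jt|/2}.\qedhere
\]
\end{proof}

\section{Resolvent estimates}\label{sec:res}

In this section
\[
\cL=\cL_0+V,\qquad \cL_0=-(A-v)\cdot\nabla-M',\qquad|v|<1.
\]
Here $M'$ is a real skew-symmetric matrix, and $V(y)$ is a smooth real matrix whose derivatives of all orders decay exponentially. Each $\cL_j$ has this form. We fix $C_V>0$ with $|V(y)|\le C_V\la y\ra^{-2}$.

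\subsection{Spectral theory}

The eigenvalues of $(A-v)\cdot k$ are $\pm|k|-v\cdot k$, so $\cL$ is elliptic. Thus $\cL_0$ is skew-adjoint with domain $H^1$, the operator $\cL$ generates a group, and the domain of $\cL^\sigma$ is $H^\sigma$, with equivalent norms.

For $\xi\in H^1$ and $\nu=-\Re\lambda>0$,
\begin{equation}\label{eq:basic}
\Re\la(\cL-\lambda)\xi,\xi\ra=\nu\|\xi\|^2+\Re\la V\xi,\xi\ra.
\end{equation}
Since $V$ is compact relative to $\cL_0$, the operator $\cL-\lambda$ is Fredholm of index zero. By \eqref{eq:basic} it is invertible for $\nu\ge2C_V$, with
\begin{equation}\label{eq:largenu}
\|(\cL-\lambda)^{-1}\|\le2/\nu.
\end{equation}
By the analytic Fredholm theorem, the spectrum in $\{\Re\lambda<0\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

\subsection{High frequencies}

The next estimate is the heart of the paper.

\begin{prop}\label{prop:high}
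There are $\tau_0$ and $C$ such that, if $\Re\lambda<0$ and $|\Im\lambda|\ge\tau_0$, then $\cL-\lambda$ is invertible and
\[
\|(\cL-\lambda)^{-1}\|\le C/|\Re\lambda|.
\]
\end{prop}

\begin{proof}
By \eqref{eq:largenu} and complex conjugation, we may take $\lambda=-\nu-i/h$ with $0<\nu\le2C_V$ and $h>0$ small. Constants below do not depend on $\nu$. Let $\xi\in H^1$, and put
\[
g=(\cL-\lambda)\xi,\qquad L=\|\la y\ra^{-1}\xi\|,\qquad p(k)=(A-v)\cdot k-1.
\]
The equation for $\xi$ reads
\begin{equation}\label{eq:semi}
p(hD)\xi=ih\big[g-V\xi-(\nu-M')\xi\big].
\end{equation}

\emph{Step 1: localization in frequency.} The matrix $p(k)$ is singular exactly on the ellipsoid $\mathcal E=\{|k|-v\cdot k=1\}$, which does not contain $0$. Choose finitely many scalar functions $a_i\in C_c^\infty(\bR^d\setminus\{0\})$ with $\sum a_i=1$ near $\mathcal E$. We can arrange that there are unit vectors $e_i$ and real functions $\tilde a_i\in C_c^\infty(\bR^d\setminus\{0\})$, equal to one on $\operatorname{supp}a_i$, such that
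\begin{equation}\label{eq:cone}
e_i\cdot k/|k|\ge(1+|v|)/2\quad\text{on }\operatorname{supp}\tilde a_i.
\end{equation}

Let $\xi_0=(1-\sum a_i)(hD)\xi$. The matrix $p(k)^{-1}$ is bounded on the support of $1-\sum a_i$. Hence \eqref{eq:semi} gives $\|\xi_0\|\lesssim h(\|g\|+L+\|\xi_0\|)$, and for small $h$
\begin{equation}\label{eq:ell}
\|\xi_0\|\lesssim h(\|g\|+L).
\end{equation}

Now fix $i$, drop it from the notation, and let $w=a(hD)\xi$. Set
\[
c=\frac{1-|v|}2,\qquad K=\frac{4C_V}{c},\qquad W(y)=e^{K\arctan(e\cdot y)},\qquad\varrho=W^{1/2}\la e\cdot y\ra^{-1}.
\]
Then $W\simeq1$, $\nabla W=K\varrho^2e$ and $\la y\ra^{-1}\lesssim\varrho\lesssim1$. Lemma \ref{lem:comm}(1) applies to $\varrho$. Write $Q=\|\varrho w\|+L+\|g\|$.

\emph{Step 2: the flux has a sign.} Define
\[
q_+=\tilde a\,\Pi_+,\qquad q_-=-\frac{\tilde a\,\Pi_-}{1+|k|+v\cdot k},
\]
so that $\tilde aI=q_++q_-p$. Since $\tilde a(hD)w=w$, equation \eqref{eq:semi} yields
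\[
w=q_+(hD)w+ih\,q_-(hD)\big[a(hD)(g-V\xi)-(\nu-M')w\big].
\]
Multiplying by $\varrho$ and using Lemma \ref{lem:comm}(1), we get
\begin{equation}\label{eq:pol}
\|\varrho w-q_+(hD)(\varrho w)\|\lesssim hQ.
\end{equation}
The anticommutation relations give $\Pi_+(A\cdot e)\Pi_+=(e\cdot k/|k|)\Pi_+$. By \eqref{eq:cone} and Plancherel's theorem, the quadratic form of $(A-v)\cdot e$ is at least $c\|\cdot\|^2$ on the range of $q_+(hD)$. With \eqref{eq:pol}, this shows that
\begin{equation}\label{eq:flux}
\la((A-v)\cdot e)\,\varrho w,\varrho w\ra\ge c\|\varrho w\|^2-ChQ^2.
\end{equation}

\emph{Step 3: the weighted identity.} The scalar multiplier $a(hD)$ commutes with $\cL_0$, so
\[
(\cL_0-\lambda)w=a(hD)g-Vw-[a(hD),V]\xi.
\]
Take the scalar product with $Ww$. After an integration by parts, the real part of the left side is
\[
\tfrac K2\la((A-v)\cdot e)\,\varrho w,\varrho w\ra+\nu\la Ww,w\ra.
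\]
By \eqref{eq:flux}, this is at least $2C_V\|\varrho w\|^2-ChQ^2$. On the right side,
\[
|\la a(hD)g,Ww\ra|\lesssim\|g\|\|\xi\|,\qquad|\la Vw,Ww\ra|\le C_V\|\varrho w\|^2,
\]
and Lemma \ref{lem:comm}(2) gives $|\la[a(hD),V]\xi,Ww\ra|\lesssim hL\|\varrho w\|$. Therefore $\|\varrho w\|^2\lesssim\|g\|\|\xi\|+hQ^2$. For small $h$ we obtain
\[
\|\la y\ra^{-1}w\|^2\lesssim\|\varrho w\|^2\lesssim\|g\|\|\xi\|+hL^2+h\|g\|^2.
\]

\emph{Step 4: conclusion.} Sum over $i$, add \eqref{eq:ell}, and absorb the term $hL^2$. This gives $L^2\lesssim\|g\|\|\xi\|+\|g\|^2$. By \eqref{eq:basic},
\[
\nu\|\xi\|^2\le\|g\|\|\xi\|+C_VL^2\lesssim\|g\|\|\xi\|+\|g\|^2.
\]
Since $\nu$ is bounded, $\|\xi\|\lesssim\nu^{-1}\|g\|$. An injective Fredholm operator of index zero is invertible, which completes the proof.
\end{proof}

All eigenvalues in the left half-plane thus lie in the rectangle $-2C_V<\Re\lambda<0$, $|\Im\lambda|<\tau_0$. In particular, only finitely many satisfy $\Re\lambda\le-\mu$, for any $\mu>0$.

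\section{Analysis of the single-potential problem}\label{sec:one}

Fix an admissible $\mu$. Let $\pi_j$ be the Riesz projection of $\cL_j$ for the eigenvalues with $\Re\lambda<-\mu$. It has finite rank, it preserves real functions, and its range is contained in every $H^\sigma$.

\subsection{Exponential dichotomy}

\begin{prop}\label{prop:dich}
There is $\epsilon>0$ such that, for every integer $\sigma\ge0$ and all $t\ge0$,
\[
\|e^{t\cL_j}\pi_j\|_{H^\sigma\to H^\sigma}\lesssim e^{-(\mu+\epsilon)t},\qquad
\|e^{-t\cL_j}(1-\pi_j)\|_{H^\sigma\to H^\sigma}\lesssim e^{(\mu-\epsilon)t}.
\]
\end{prop}

\begin{proof}
The first bound is finite-dimensional. The restriction of $\cL_j$ to $\ker\pi_j$ has no spectrum in $\{\Re\lambda\le-\mu\}$. Its resolvent is uniformly bounded there, by \eqref{eq:largenu}, by Proposition \ref{prop:high}, and by continuity on the remaining compact rectangle. Theorem \ref{thm:GP}, applied to $-\cL_j-\mu$ on $\ker\pi_j$, gives the second bound in $L^2$. It extends to $H^\sigma$, the domain of $\cL_j^\sigma$, because the group and the projection commute with $\cL_j$.
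\end{proof}

\subsection{The inhomogeneous equation}

Return to the original frame, and let
\[
P_0=\partial_t+A\cdot\nabla+M,\qquad P_j=P_0-G'(R_j).
\]
The maps $\cT_j(t)\xi=e^{t\Omega_j}\xi(\cdot-v_jt)$ are unitary on every $H^\sigma$. The propagator of $P_j$ and the transported projection are
\[
U_j(t,s)=\cT_j(t)e^{(t-s)\cL_j}\cT_j(s)^{-1},\qquad\pi_j(t)=\cT_j(t)\pi_j\cT_j(t)^{-1}.
\]
For $j=0$, let $U_0$ be the free propagator, which is unitary, and let $\pi_0(t)=0$. The bounds of Proposition \ref{prop:dich} then hold for $j=0$ too, if $\epsilon<\mu$. From now on all functions are real, and $X=X^\sigma_{\mu,T}$.

\begin{lem}\label{lem:green}
Let $0\le j\le N$, $F\in X$ and $z\in\operatorname{ran}\pi_j(T)$. There is a unique $\eta\in X$ with $P_j\eta=F$ and $\pi_j(T)\eta(T)=z$. Moreover $\|\eta\|_X\lesssim\|F\|_X+\|z\|$.
\end{lem}

\begin{proof}
Set
\[
\eta(t)=U_j(t,T)z+\int_T^tU_j(t,s)\pi_j(s)F(s)\,ds-\int_t^\infty U_j(t,s)(1-\pi_j(s))F(s)\,ds.
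\]
After multiplication by $e^{\mu(t-s)}$, both kernels have norm $O(e^{-\epsilon|t-s|})$. All Sobolev norms are equivalent on $\operatorname{ran}\pi_j(T)$, uniformly in $T$. This proves existence and the estimate.

If $\eta\in X$ is a solution with $F=0$ and $z=0$, then
\[
\|\eta(T)\|=\|U_j(T,t)(1-\pi_j(t))\eta(t)\|\lesssim e^{-\epsilon(t-T)}\|\eta\|_X.
\]
Letting $t\to\infty$ gives $\eta=0$.
\end{proof}

\section{Analysis of the multi-potential problem}\label{sec:many}

We now study the operator
\[
P=P_0-\sum_{j=1}^NG'(R_j).
\]

\subsection{Decomposition into channels}

Let $\epsilon_0=\frac15\min_{j\ne l}|v_j-v_l|$. Take a smooth function $\vartheta$ equal to $0$ on $[0,1]$ and to $\pi/2$ on $[2,\infty)$. For $t\ge1$ define
\[
\chi_j=\cos\vartheta\Big(\frac{|x-v_jt|}{\epsilon_0t}\Big)\quad(1\le j\le N),\qquad
\chi_0=\prod_{j=1}^N\sin\vartheta\Big(\frac{|x-v_jt|}{\epsilon_0t}\Big).
\]
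The functions $\chi_1,\dots,\chi_N$ have disjoint supports, so $\sum_{j=0}^N\chi_j^2=1$.

For $0\le j\le N$, the operators $P\chi_j-\chi_jP_j$ and $P_j\chi_j-\chi_jP$ are the multiplications by
\[
\partial_t\chi_j+A\cdot\nabla\chi_j\mp\chi_j\sum_{l\ge1,\ l\ne j}G'(R_l).
\]
The first two terms and all their spatial derivatives are $O(1/t)$. The last is exponentially small, since $|x-v_lt|\ge\epsilon_0t$ on the support of $\chi_j$. Consequently
\begin{equation}\label{eq:chan}
\|P\chi_j-\chi_jP_j\|_{X\to X}+\|P_j\chi_j-\chi_jP\|_{X\to X}\lesssim T^{-1}.
\end{equation}

Let $E_T=\bigoplus_{j=1}^N\operatorname{ran}\pi_j(T)$, with the $L^2$ norm $|\cdot|$. This is a Euclidean space of dimension $\mathfrak n(\mu)$. Define
\[
B_T\eta=\big(\pi_j(T)[\chi_j(T)\eta(T)]\big)_{1\le j\le N}\in E_T.
\]

\subsection{The linear estimate}

\begin{thm}\label{thm:linear}
Let $\mu$ be admissible and let $\sigma\ge0$ be an integer. There are $T_0$ and $C_1$ with the following property. For $T\ge T_0$, $F\in X$ and $z\in E_T$, there is a unique $\eta\in X$ with $P\eta=F$ and $B_T\eta=z$. It satisfies
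\begin{equation}\label{eq:linear}
\|\eta\|_X\le C_1(\|F\|_X+|z|).
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $\eta\in X$ is a solution. By \eqref{eq:chan},
\[
\|P_j(\chi_j\eta)\|_X\lesssim\|F\|_X+T^{-1}\|\eta\|_X.
\]
Lemma \ref{lem:green} therefore gives $\|\chi_j\eta\|_X\lesssim\|F\|_X+|z|+T^{-1}\|\eta\|_X$ for $0\le j\le N$. Since $\eta=\sum_j\chi_j(\chi_j\eta)$, we obtain \eqref{eq:linear} for large $T$. Uniqueness follows.

For existence, let $\eta_j\in X$ be the solution of
\[
P_j\eta_j=\chi_jF,\qquad\pi_j(T)\eta_j(T)=z_j,
\]
where $z_0=0$, and put $\mathcal S(F,z)=\sum_{j=0}^N\chi_j\eta_j$. By \eqref{eq:chan} and Lemma \ref{lem:green},
\[
\|P\mathcal S(F,z)-F\|_X\lesssim T^{-1}(\|F\|_X+|z|).
\]
The $j$th component of $B_T\mathcal S(F,z)-z$ equals
\[
\sum_{l=0}^N\pi_j(T)\big[(\chi_j\chi_l-\delta_{jl})\eta_l(T)\big].
\]
The bounded function $\chi_j\chi_l-\delta_{jl}$ vanishes for $|x-v_jT|\le\epsilon_0T$. Write $\pi_j=\sum_i\la\cdot,g_i\ra h_i$, a finite sum with $g_i,h_i\in L^2$. The norm of the expression above is then at most
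\[
C\sum_i\|g_i\|_{L^2(|y|>\epsilon_0T)}\,(\|F\|_X+|z|),
\]
and the first factor tends to zero as $T\to\infty$.

Thus $(P,B_T)\mathcal S$ differs from the identity of $X\times E_T$ by an operator of norm $o(1)$. For large $T$ it is invertible, so $(P,B_T)$ is onto.
\end{proof}

\section{Existence and classification of multi-solitons}\label{sec:nonlinear}

\subsection{General systems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The function $u=R+\eta$ solves \eqref{eq:sys} if and only if
\[
P\eta=\cN(\eta):=G(R+\eta)-\sum_jG(R_j)-\sum_jG'(R_j)\eta.
\]
The space $H^\sigma$ is an algebra, $R(t)$ is bounded in it, and $\mu\le\mu_0$. By Lemma \ref{lem:inter} and the standard estimates for compositions, $\cN$ is a smooth map on $X$, and for $\|\eta\|_X\le1$
\begin{equation}\label{eq:N}
\|\cN(0)\|_X\lesssim e^{-\mu_0T},\qquad\|\cN'(\eta)\|_{X\to X}\lesssim\|\eta\|_X+e^{-\mu_0T}.
\end{equation}

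\emph{Construction.} Given $z\in E_T$ and $\eta\in X$, let $\Gamma_z(\eta)$ be the solution from Theorem \ref{thm:linear} with data $(\cN(\eta),z)$. Choose $\delta$ small and then $T$ large. For $|z|<\delta$, estimates \eqref{eq:linear} and \eqref{eq:N} show that $\Gamma_z$ maps the closed ball of radius $2C_1\delta$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $\eta_z$ depends smoothly on $z$, and
\begin{equation}\label{eq:small}
\|\eta_z\|_X\lesssim|z|+e^{-\mu_0T}.
\end{equation}
Let $u_z=R+\eta_z$. Since $B_T\eta_z=z$, the map $z\mapsto u_z(T)$ has a continuous affine left inverse. It is therefore a smooth embedding.

\emph{Classification.} Let $u$ be a multi-soliton with rate $\mu'$ as in (2). The number $\mu'$ is admissible and defines the same projections $\pi_j$ as $\mu$. Put $z=B_T(u-R)$. Then $|z|\to0$ as $T\to\infty$, so $u_z$ is defined for large $T$. The difference $\tilde\eta=u-u_z$ belongs to $X^0_{\mu',T}$, and
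\[
P\tilde\eta=Z\tilde\eta,\qquad B_T\tilde\eta=0,\qquad Z=\int_0^1G'(u_z+s\tilde\eta)\,ds-\sum_jG'(R_j).
\]
By \eqref{eq:small}, the Sobolev embedding and Lemma \ref{lem:inter},
\[
\sup_{t\ge T}\|Z(t)\|_{L^\infty}\lesssim\sup_{t\ge T}\|u(t)-R(t)\|_{L^\infty}+|z|+e^{-\mu_0T}.
\]
The right side tends to zero as $T\to\infty$. Theorem \ref{thm:linear}, with Sobolev index $0$ and rate $\mu'$, now gives $\tilde\eta=0$ for large $T$. This proves (2).

\emph{Regularity.} Each $u_z$ is a multi-soliton with rate $\mu$. Apply (2) to it with any integer $s>\sigma$ in place of $\sigma$. We find $u_z-R\in X^s_{\mu,T'}$ for some $T'\ge T$. The $H^s$ regularity propagates to $[T,T']$, which completes the proof of (1).
\end{proof}

\subsection{Eigenvalues under Lorentz boosts}

In the next two subsections the equation is \eqref{eq:nld}. The letter $i$ refers to the complexification, and $J$ to the original complex structure. The following lemma is the analogue of the formulas for boosted Klein--Gordon eigenfunctions in \cite{CMu,CJ2}.

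\begin{lem}\label{lem:lorentz}
If $\Re\lambda<0$, the algebraic multiplicity of $\lambda$ for $\cL^{\phi_j}$ equals that of $\lambda/\gamma_j$ for $\cL_j$.
\end{lem}

\begin{proof}
We first establish a decay property for an operator $\cL$ as in Section \ref{sec:res}. If $\xi$ is a generalized eigenfunction with eigenvalue $\lambda$, and $b\in\bR^d$, then
\begin{equation}\label{eq:agmon}
|b|+v\cdot b<-\Re\lambda\quad\Longrightarrow\quad e^{b\cdot y}\xi\in L^2.
\end{equation}
By induction along a Jordan chain, we may assume that $g=(\cL-\lambda)\xi$ satisfies $e^{b\cdot y}g\in L^2$. Let $\varphi_r=\min(e^{b\cdot y},r)$. Since $(A-v)\cdot b\ge-|b|-v\cdot b$, integration by parts gives
\[
\Re\la g,\varphi_r^2\xi\ra\ge(-\Re\lambda-|b|-v\cdot b)\|\varphi_r\xi\|^2-\int|V|\varphi_r^2|\xi|^2.
\]
Outside a large ball, the last integral is absorbed by the preceding term. Inside that ball, it is bounded uniformly in $r$. Letting $r\to\infty$ proves \eqref{eq:agmon}. The condition on $b$ is open, so polynomial factors may be added to the weight.

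Now drop the index $j$. Up to a unitary conjugation, we may assume $x_j=0$ and $\theta_j=0$. In terms of $t$ and $y=x-vt$, the Lorentz coordinates are
\[
t'=t/\gamma-\gamma v\cdot y,\qquad x'=\Lambda_vy.
\]
By Lorentz covariance, $\xi(t',x')$ solves $\partial_{t'}\xi=\cL^\phi\xi$ if and only if
\[
\tilde\xi(t,y)=e^{\omega\gamma(v\cdot y)J}S_v\,\xi(t',x')
\]
solves $\partial_t\tilde\xi=\cL_j\tilde\xi$.

The generalized eigenspace at $\lambda$ can be identified with the space of solutions which are $e^{\lambda t'}$ times a polynomial in $t'$ with coefficients in $L^2$. The substitution above turns such a solution into $e^{\lambda t/\gamma}$ times a polynomial in $t$, and conversely. It remains to check that the coefficients stay in $L^2$. Let $\nu=-\Re\lambda$.

In the forward direction, $e^{\lambda t'}=e^{\lambda t/\gamma}e^{-\lambda v\cdot x'}$. We use \eqref{eq:agmon} at velocity zero with $b=\nu v$, which is allowed because $|b|<\nu$.

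In the backward direction, $e^{\lambda t/\gamma}=e^{\lambda t'}e^{\lambda\gamma v\cdot y}$. We use \eqref{eq:agmon} for $\cL_j$ with $b=-\nu\gamma v$, which is allowed because
\[
|b|+v\cdot b=\frac{\nu}{\gamma}\,\frac{|v|}{1+|v|}<\frac\nu\gamma.\qedhere
\]
\end{proof}

\subsection{Finiteness of the unstable spectrum}

\begin{prop}\label{prop:finite}
The operator $\cL^\phi$ has finitely many eigenvalues off the imaginary axis. The eigenvalues $\lambda$ and $-\bar\lambda$ have the same algebraic multiplicity.
\end{prop}

\begin{proof}
The map $-JG$ is the gradient of a real function. Hence $\cL^\phi=-J\mathcal H$ with $\mathcal H$ self-adjoint, and $(\cL^\phi)^*=-J^{-1}\cL^\phi J$. This gives the symmetry.

By Section \ref{sec:res}, the eigenvalues in the left half-plane form a bounded set which is discrete in that half-plane. It suffices to show that they do not accumulate at any $\lambda_0\in i\bR$.

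Write $\cL^\phi=\cL_0+V$, with $V=G'(\phi)$, $\cL_0=-\mathfrak D+\omega J$ and $\mathfrak D=\alpha\cdot\nabla+mJ\beta$. We have $\mathfrak D^2=\Delta-m^2$. On the eigenspaces $J=\pm i$, for $\Re\lambda<0$,
\[
(\cL_0-\lambda)^{-1}=(\mathfrak D-\lambda_\pm)(-\Delta+\kappa_\pm^2)^{-1},\qquad\lambda_\pm=\lambda\mp i\omega,\qquad\kappa_\pm=\sqrt{m^2+\lambda_\pm^2},
\]
where $\Re\kappa_\pm>0$. Choose $c_1>0$ with $|V|\lesssim e^{-2c_1|x|}$. Then $\lambda$ is an eigenvalue of $\cL^\phi$ if and only if $I+\cK$ is not invertible, where $\cK$ is the compact operator
\[
\cK=e^{c_1|x|}V(\cL_0-\lambda)^{-1}e^{-c_1|x|}.
\]

Parametrize a left half-disc centred at $\lambda_0$ by $\lambda=\lambda_0-\zeta^2$, with $|\arg\zeta|<\pi/4$. The zeros of $m^2+\lambda_\pm^2$ are simple. Hence each $\kappa_\pm$ extends holomorphically to a neighbourhood of $\zeta=0$, where it is either nonzero or has a simple zero.

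With $r=|x-x'|$ and $\mathrm K$ the modified Bessel function, the kernel of $(-\Delta+\kappa^2)^{-1}$ is
\[
(2\pi)^{-d/2}(\kappa/r)^{d/2-1}\mathrm K_{d/2-1}(\kappa r).
\]
It is holomorphic in $\kappa$ near every nonzero point of $\{\Re\kappa\ge0\}$. Near $\kappa=0$, the series of the Bessel function gives the following description.
\begin{itemize}
\item For odd $d\ge3$, the kernel is holomorphic.
\item For $d=1$, it is $1/(2\kappa)$ plus a holomorphic function.
\item For even $d$, it is a holomorphic function plus $\kappa^{d-2}\log\kappa$ times a second holomorphic function, whose value at $\kappa=0$ does not depend on $r$.
\end{itemize}
On a small enough neighbourhood, all these holomorphic functions and their derivatives in $r$ are $O(r^{1-d}e^{c_1r/2})$. After multiplication by the two exponential weights, they define holomorphic families of compact operators. Therefore
\[
\cK=\cK_0(\zeta,\zeta\log\zeta)+\ell(\zeta)F_1,
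\]
where $\cK_0$ is holomorphic near $(0,0)\in\bC^2$ with compact values, $F_1$ has finite rank, and $\ell(\zeta)$ is $1/\zeta$ or $\log\zeta$.

Choose a finite-rank operator $F_0$ such that $S=\cK_0-F_0$ has norm less than $1/2$ near $(0,0)$. Let $Y$ be the sum of the ranges of $F_0$ and $F_1$. For $\zeta\ne0$, the operator $I+\cK$ is invertible if and only if
\[
\det\Big(\big[\zeta I+(\zeta F_0+\zeta\ell(\zeta)F_1)(I+S)^{-1}\big]\big|_Y\Big)\ne0.
\]
This determinant equals $H(\zeta,\zeta\log\zeta)$, with $H$ holomorphic near $(0,0)$. The function $H$ is not identically zero, because the eigenvalues are discrete. If $H_s$ is its first nonzero homogeneous Taylor polynomial, of degree $s$, then
\[
H(\zeta,\zeta\log\zeta)=\zeta^sH_s(1,\log\zeta)+O(|\zeta\log\zeta|^{s+1}).
\]
The nonzero polynomial $H_s(1,\cdot)$ is bounded away from zero near infinity. So the determinant does not vanish for small $\zeta$ in the sector, and there are no eigenvalues in a small left half-disc centred at $\lambda_0$.
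\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
By Lemma \ref{lem:lorentz} and Proposition \ref{prop:finite}, the operators $\cL_j$ have finitely many eigenvalues in the left half-plane, of total multiplicity $\mathfrak n$. Choose $\mu\in(0,\mu_0]$ so that all of them satisfy $\Re\lambda<-\mu$. Then $\mathfrak n(\mu)=\mathfrak n$, and every $\mu'\in(0,\mu]$ satisfies the hypothesis of Theorem \ref{thm:general}(2). Both assertions follow.

If $\mathfrak n=0$, any two multi-solitons agree for large times. By Gronwall's inequality in $L^2$, they agree wherever both are defined.
\end{proof}

\subsection{The Dirac--Klein--Gordon system}

\begin{proof}[Proof of Corollary \ref{cor:dkg}]
Fix a unit spinor $e$, viewed as a real vector. Couple the first equation of \eqref{eq:dkg}, with $\Theta:=m_0^{-1}e\cdot w_1$, to
\[
(\partial_t-\alpha\cdot\nabla)w_1-m_0w_2=0,\qquad(\partial_t+\alpha\cdot\nabla)w_2+m_0w_1=(\psi^*\beta\psi)e.
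\]
This is a system of the form \eqref{eq:sys} for $(\psi,w_1,w_2)$, with $A=\operatorname{diag}(\alpha,-\alpha,\alpha)$.

A solution of \eqref{eq:dkg} gives a solution of this system through
\[
w_1=m_0\Theta e,\qquad w_2=(\partial_t-\alpha\cdot\nabla)\Theta e.
\]
Boosted standing waves become travelling waves, with $\Omega_j=\operatorname{diag}(-\omega_jJ/\gamma_j,0,0)$.

Conversely, any solution of the first-order system satisfies
\[
(\partial_t^2-\Delta+m_0^2)w_1=m_0(\psi^*\beta\psi)e,
\]
so $(\psi,\Theta)$ solves \eqref{eq:dkg}. Moreover $\partial_t\Theta=m_0^{-1}e\cdot(\alpha\cdot\nabla w_1+m_0w_2)$. The corollary now follows from Theorem \ref{thm:general}(1).
\end{proof}

\end{document}
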